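\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TL}{\operatorname{TL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Schur}{\mathbf{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\bil}[2]{\langle #1, #2 \rangle}
\newcommand{\up}{{+}}
\newcommand{\dn}{{-}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}
\title[A short proof of the orthogonal realization]
{A short proof of the orthogonal realization\\ of Temperley--Lieb representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Temperley--Lieb algebras, Schur--Weyl duality, maximal vectors}

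\begin{abstract}\noindent
Doty and Giaquinto constructed an orthogonal basis of maximal vectors in
the tensor space $V^{\otimes n}$ of quantum $\fsl_2$, over any field in
which $[n]!\ne0$. They deduced Schur--Weyl duality and the
semisimplicity of the Temperley--Lieb algebra $\TL_n$. We give a short,
self-contained proof of their theorem. A recursion from degree $n-2$ to
degree $n$ yields both the orthogonality and a full set of matrix units
for $\TL_n$. We also give a quick derivation of their transition
coefficients.
\end{abstract}
\maketitle

\section*{Introduction}\noindent
Throughout, $\Bbbk$ is a field, $v\in\Bbbk$ is nonzero, and
$[k]=v^{k-1}+v^{k-3}+\cdots+v^{1-k}$. Write $V$ for the two dimensional
module of quantum $\fsl_2$. The quantum Schur algebra $\Schur(n)$ and the
Temperley--Lieb algebra $\TL_n=\TL_n(\pm[2])$ have commuting actions on
$V^{\otimes n}$. Doty and Giaquinto attach a vector
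$\mu(p)\in V^{\otimes n}$ to each walk $p$ of length $n$ on the Bratteli
diagram. Their main theorem \cite[Theorem~3.11]{DG} assumes that
\[
[n]!=[1][2]\cdots[n]\ne0 .
\]
It says that the $\mu(p)$ form an orthogonal basis of the maximal
vectors, that those of each weight span a simple $\TL_n$-module, and that
$\TL_n$ is split semisimple, acts faithfully, and is in Schur--Weyl
duality with $\Schur(n)$. We prove all eight parts of that result, under
the same hypothesis, as Theorem~\ref{t:main}.

The definition of $\mu(p)$ is recursive in the last step of $p$. We use
the first peak instead. Suppose that $p$ first descends at step $j+1$,
and let $\bar p$ be the walk left after deleting steps $j$ and $j+1$.
Then
\begin{equation}\label{e:intro}
\mu(p)=U_j\,\mu(\bar p),\qquad U_j=[1]u_1+[2]u_2+\cdots+[j]u_j ,
\end{equation}
where $u_i$ inserts the invariant of $V\otimes V$ in tensor positions
$i$, $i+1$. This identity only needs to be checked for walks with a
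single descent (Lemma~\ref{l:peak}). It has three consequences:
\begin{enumerate}\renewcommand{\labelenumi}{\arabic{enumi}.}
\item The vector $\mu(p)$ is maximal, because $U_j$ is a module map.
\item The $\mu(p)$ are orthogonal, because the adjoint $U_j^*$ kills the
  vectors whose first peak comes later, and undoes \eqref{e:intro} up to
  a scalar.
\item If $t$ is a matrix unit in degree $n-2$, then a suitable
  $U_j\,t\,U_l^*$ is a multiple of a matrix unit in degree $n$. All but
  one of the matrix units arise in this way, and the last is found by
  subtracting from the identity.
\end{enumerate}
The theorem can then be read off, using Jones's upper bound on
$\dim\TL_n$. We include a proof of that bound, so that nothing is assumed
beyond linear algebra and the description of the modules for a product of
matrix algebras.

For comparison, the proof in \cite{DG} first establishes the
semisimplicity of $\Schur(n)$ and finds multiplicities from characters
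and the Pieri rule. It gets orthogonality from an adjointness relation
between the generators of $\Schur(n)$, and simplicity from a branching
argument that needs the action of the last generator of $\TL_n$. It
finishes with the double centralizer theorem and a binomial identity.
None of these steps occurs below. The duality itself goes back to Jimbo
\cite{Jimbo} and Martin \cite{Martin}. The other usual route to it
identifies $\TL_n$ with a diagram algebra, shows that the diagrams act
independently on tensor space, counts dimensions by the Clebsch--Gordan
rule, and again applies the double centralizer theorem; see
\cite{GW,FK,FP,DG:survey} for this circle of ideas. Orthogonality then
needs its own argument, such as the one given by Flores and Peltola
\cite{FP} for their conformal block vectors. Our proof uses no diagram
basis and no separate argument for faithfulness.

Several of the ingredients have appeared before. The closest earlier work
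is that of Genauer and Stoltzfus \cite{GS}, who diagonalize the Markov
form on noncrossing chord diagrams by a recursion on the leftmost
innermost arc. When unwound and rescaled, their recursion is the weight
zero case of \eqref{e:intro}; they prove orthogonality by a double
induction with several cases. For walks with one descent,
\eqref{e:intro} is contained in \cite[Theorem~4.6]{DG}, which is proved
there after the main theorem. At $v=1$, explicit formulas for such
orthogonal vectors are in \cite{VT,Filmus}. The passage from degree $n-2$
to degree $n$ in item~3 is modeled on Jones's basic construction
\cite{Jones,GHJ}. Our contribution is the observation that the vectors of
\cite{DG} satisfy \eqref{e:intro} and its adjoint for a formal reason,
and that the whole theorem follows from this.

Standard material is collected, with proofs, in \S\ref{s:prelim} and
\S\ref{s:tensor}. The main argument is \S\ref{s:orth}. In \S\ref{s:pi},
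which is not needed for the main theorem, we recover the closed formula
of \cite[\S5]{DG} for the transition coefficients.

\section{Preliminaries}\label{s:prelim}\noindent
Set $[0]=0$ and $[-k]=-[k]$. We use the identities
\begin{equation}\label{e:qint}
v^{-j}[i]+v^i[j]=[i+j],\qquad [a][k-a+1]+[k-2a]=[a+1][k-a].
\end{equation}
They are identities of Laurent polynomials in $v$, and follow on
substituting $[k]=(v^k-v^{-k})/(v-v^{-1})$. A special case of the first
is $v[i]=[i-1]+v^i$.

The \emph{weight} $\wt p$ of a word $p$ in the letters $\up$, $\dn$ is
the number of plus signs minus the number of minus signs. A \emph{walk}
is a word all of whose prefixes have nonnegative weight. Let $\PP(n)$ be
the set of walks of length $n$, let $\PP(n,k)$ consist of those of weight
$k$, and put $\cc_k=|\PP(n,k)|$. The weights that occur form the set
$X(n)_+$ of nonnegative elements of $X(n)=\{n,n-2,\dots,-n\}$. In the
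language of \cite{DG}, $\PP(n,k)$ is the set of walks on the Bratteli
diagram ending at the partition $(\frac{n+k}2,\frac{n-k}2)$. We index by
$k$ wherever that paper indexes by this partition.

A walk of weight $k$ extends by one letter to a walk of weight $k+1$ and,
if $k>0$, to one of weight $k-1$. Since $(k+2)+k=2(k+1)$, induction gives
\begin{equation}\label{e:count}
\textstyle\sum_{p\in\PP(n)}(\wt p+1)=2^n .
\end{equation}

For $n\ge1$ and $\delta\in\Bbbk$, the algebra $\TL_n(\delta)$ has
generators $e_1,\dots,e_{n-1}$ and relations
\[
e_i^2=\delta e_i,\qquad e_ie_{i\pm1}e_i=e_i,\qquad
e_ie_j=e_je_i\quad(|i-j|>1).
\]
The next bound comes from Jones's normal form \cite{Jones}.

\begin{lem}\label{l:bound}
$\dim\TL_n(\delta)\le\sum_{k\in X(n)_+}\cc_k^2$.
\end{lem}

\begin{proof}
Order the words in the $e_i$ by length and then lexicographically. The
algebra is spanned by the words that do not equal a scalar multiple of an
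earlier word. In such a word, adjacent letters $e_ae_b$ have $b>a$ or
$b=a-1$. Cut the word into maximal runs $e_ie_{i-1}\cdots e_j$. If this
run is followed by $e_{i'}\cdots e_{j'}$, then $i'>j$. Were $i'\le i$, we
could move $e_{i'}$ left to form $e_{i'}e_{i'-1}e_{i'}$. Were $j'\le j$,
we could move $e_j$ right to form $e_je_{j+1}e_j$. Either would shorten
the word. So the first and last indices of the runs satisfy
$i_1<\cdots<i_r$, $j_1<\cdots<j_r$, and $0<j_s\le i_s<n$. They are
determined by the walk
\[
\up^{i_1}\,\dn^{j_1}\,\up^{i_2-i_1}\,\dn^{j_2-j_1}\cdots
\up^{n-i_r}\,\dn^{n-j_r}\in\PP(2n,0).
\]
This walk is in turn determined by two walks of length $n$ and equal
weight: its first half, and its second half read backwards with the signs
changed.
\end{proof}

\section{The two actions on tensor space}\label{s:tensor}\noindent
\emph{From now on we assume that $[n]!\ne0$.} The same then holds in
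every smaller degree.

The Schur algebra $\Schur(n)$ is generated by $E$, $F$ and orthogonal
idempotents $1_i$ ($i\in\Z$) with sum $1$, where $1_i=0$ for
$i\notin X(n)$, subject to
\[
E1_i=1_{i+2}E,\qquad F1_i=1_{i-2}F,\qquad
EF-FE=\textstyle\sum_i[i]1_i .
\]
Thus a module is a vector space graded by weights in $X(n)$, with
operators $E$, $F$ of degrees $2$, $-2$ such that $EF-FE=[i]$ in weight
$i$. In particular, every $\Schur(n-2)$-module is an $\Schur(n)$-module.
A \emph{morphism} is a linear map that preserves weights and commutes
with $E$ and $F$. The \emph{maximal} vectors are the nonzero elements of
$\ker E$.

In a tensor product of modules, weights add, and for $x$, $y$ of weights
$i$, $j$ one sets
\[
E(x\otimes y)=Ex\otimes y+v^ix\otimes Ey,\qquad
F(x\otimes y)=v^{-j}Fx\otimes y+x\otimes Fy .
\]
The mixed terms in $(EF-FE)(x\otimes y)$ cancel, leaving the scalar
$v^{-j}[i]+v^i[j]=[i+j]$. So the tensor product is again a module. It is
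associative, and tensor products of morphisms are morphisms.

Let $V$ have basis $y_+$, $y_-$, of weights $1$, $-1$, with $Fy_+=y_-$
and $Ey_-=y_+$. Then $V^{\otimes n}$ is an $\Schur(n)$-module; here
$V^{\otimes0}=\Bbbk$ has weight $0$. Give $V^{\otimes n}$ the symmetric
bilinear form for which the tensors
$y_w=y_{w_1}\otimes\cdots\otimes y_{w_n}$ are orthonormal. Distinct
weight spaces are orthogonal. We write $f^*$ for the adjoint of a linear
map $f$ between tensor powers. For $k\in X(n)_+$, let $V(k)$ be the
submodule of $V^{\otimes k}$ generated by $y_+^{\otimes k}$. The next
lemma shows that it is the usual simple module of highest weight $k$.

\begin{lem}\label{l:string}
\begin{enumerate}
\item Let $b\ne0$ be a vector of weight $k\ge0$ in an $\Schur(n)$-module,
  with $Eb=0=F^{k+1}b$. For $1\le a\le k$,
  \begin{equation}\label{e:string}
  EF^ab=[a][k-a+1]\,F^{a-1}b,
  \end{equation}
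  and the scalar is nonzero. The vectors $b,Fb,\dots,F^kb$ are a basis of
  $\Schur(n)b$, and $\Schur(n)b\cong V(k)$.
\item The map $\Schur(n)\to\prod_{k\in X(n)_+}\End_\Bbbk V(k)$ is onto.
  In particular, each $V(k)$ is simple.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $EF^{a+1}b=FEF^ab+[k-2a]F^ab$, so \eqref{e:string} follows
from \eqref{e:qint} by induction. The scalar is nonzero since $k\le n$.
Hence $b,\dots,F^kb$ are nonzero. They have distinct weights and span a
submodule on which the action depends only on $k$. All of this applies
to $b=y_+^{\otimes k}$.

(b) For $0\le a,c\le k$, the element $F^a1_kE^c$ kills $V(l)$ when $l<k$.
On $V(k)$ it sends $F^cy_+^{\otimes k}$ to a nonzero multiple of
$F^ay_+^{\otimes k}$ and kills the other basis vectors. By descending
induction on $k$, the image contains each factor of the product.
\end{proof}

Put $z=y_{+-}-v\,y_{-+}$, and define $u:\Bbbk\to V\otimes V$ by $u(1)=z$,
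so that $u^*x=\bil zx$. We have $Ez=Fz=0$, and $z$ is orthogonal to
\[
Fy_{++}=Ey_{--}=y_{+-}+v^{-1}y_{-+}.
\]
Therefore $u$ and $u^*$ are morphisms. So are the maps
\[
u_i=1^{\otimes(i-1)}\otimes u\otimes1^{\otimes(n-1-i)}:
V^{\otimes(n-2)}\to V^{\otimes n}\qquad(1\le i<n)
\]
and their adjoints. From $\bil zz=v[2]$ and
$(u^*\otimes1)(y_\pm\otimes z)=-v\,y_\pm$ we obtain
\begin{equation}\label{e:zigzag}
u_i^*u_i=v[2],\qquad u_i^*u_{i+1}=-v,\qquad u_{i+1}^*u_i=-v,
\end{equation}
the third relation being the adjoint of the second.

Fix a sign $\epsilon=\pm1$ and write $\TL_n=\TL_n(\epsilon[2])$. Let
$e_i$ act on $V^{\otimes n}$ as $\epsilon v^{-1}u_iu_i^*$. The first two
defining relations follow from \eqref{e:zigzag}. The third holds because
the operators involve disjoint tensor positions. Thus $\TL_n$ acts by
morphisms; for $\epsilon=-1$ these are the operators of \cite[\S3]{DG}.
For either sign, the image of $\TL_n$ is the unital algebra $A_n$
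generated by the self-adjoint operators $u_iu_i^*$. We put $A_0=\Bbbk$.

\begin{lem}\label{l:sandwich}
For $1\le i,j<n$ we have $u_i\,A_{n-2}\,u_j^*\subseteq A_n$.
\end{lem}

\begin{proof}
By \eqref{e:zigzag}, $u_i=-v^{-1}(u_iu_i^*)u_{i+1}$ for $i<n-1$. Hence
$u_i\in A_nu_{n-1}$ for all $i$, and taking adjoints gives
$u_j^*\in u_{n-1}^*A_n$. Finally, for $t\in A_{n-2}$,
\[
u_{n-1}\,t\,u_{n-1}^*=(t\otimes1\otimes1)\,u_{n-1}u_{n-1}^*\in A_n.
\qedhere
\]
\end{proof}

\section{Orthogonal maximal vectors and matrix units}\label{s:orth}\noindent
Following \cite{DG}, define linear maps
$\Phi_\pm:V^{\otimes m}\to V^{\otimes(m+1)}$ on vectors $x$ of weight $k$
by
\[
\Phi_+x=x\otimes y_+,\qquad
\Phi_-x=[k]\,x\otimes y_--v^k\,Fx\otimes y_+ .
\]
(They are called $\Phi_1$, $\Phi_2$ there.) For a word $r=r_1\cdots r_s$
put $\Phi_r=\Phi_{r_s}\cdots\Phi_{r_1}$. The vector attached to a walk
$p$ is
\[
\mu(p)=\Phi_p(1),
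\]
and it has weight $\wt p$. The definition of $\Phi_\pm$ refers only to
weights and to $F$. Hence, for every morphism $f$ between tensor powers,
\begin{equation}\label{e:natural}
\Phi_r\circ f=(f\otimes1^{\otimes s})\circ\Phi_r .
\end{equation}

Let $j(p)$ be the number of plus signs at the start of $p\in\PP(n)$. If
$p\ne\up^n$ and $j=j(p)$, then $1\le j<n$, and we write
\[
p=\up^{j}\,\dn\,r,\qquad \bar p=\up^{j-1}\,r .
\]
Then $\bar p\in\PP(n-2)$ has the same weight as $p$, and $p$ is
determined by $j$ and $\bar p$. Let $U_j=\sum_{i=1}^j[i]u_i$. The proof
of the theorem rests on the following calculation.

\begin{lem}\label{l:peak}
Let $p\in\PP(n)$ and $j=j(p)$. Then $u_i^*\mu(p)=0$ for $i<j$. If
$p\ne\up^n$, then also
\[
\mu(p)=U_j\,\mu(\bar p),\qquad u_j^*\mu(p)=v[j+1]\,\mu(\bar p).
\]
\end{lem}

\begin{proof}
For $p=\up^n$ the claim holds because $u^*y_{++}=0$. Let
$p=\up^j\dn r$. Suppose first that $r$ is empty, so that
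$\mu(\bar p)=y_+^{\otimes(j-1)}$. Let $x_i\in V^{\otimes(j+1)}$ be the
tensor with $y_-$ in position $i$ and $y_+$ elsewhere. The definitions
give
\[
\mu(p)=[j]\,x_{j+1}-\sum_{i=1}^jv^ix_i,\qquad
u_i\,\mu(\bar p)=x_{i+1}-v\,x_i .
\]
In $U_j\mu(\bar p)$, the coefficient of $x_{j+1}$ is $[j]$, and that of
$x_i$ for $i\le j$ is $[i-1]-v[i]=-v^i$. So $U_j\mu(\bar p)=\mu(p)$.
Next, $u_i^*$ sends $x_{i+1}$ to $\mu(\bar p)$, sends $x_i$ to
$-v\mu(\bar p)$, and kills the other $x_l$. Hence $u_i^*\mu(p)$ is
$\mu(\bar p)$ times
\[
-v^{i+1}+v^{i+1}=0\quad(i<j),\qquad [j]+v^{j+1}=v[j+1]\quad(i=j).
\]
For general $r$, apply $\Phi_r$ to these identities and use
\eqref{e:natural}.
\end{proof}

\begin{example}
The two vectors of weight zero in degree $4$ are
$\mu(\up\dn\up\dn)=u_1z$ and $\mu(\up\up\dn\dn)=(u_1+[2]u_2)z$. They are
orthogonal because $u_1^*$ kills the second.
\end{example}

\begin{prop}\label{p:basis}
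The vectors $F^a\mu(p)$, for $p\in\PP(n)$ and $0\le a\le\wt p$, form an
orthogonal basis of $V^{\otimes n}$. The $\mu(p)$ form a basis of
$\ker E$. For each $p$, the scalar $N_p=\bil{\mu(p)}{\mu(p)}$ is nonzero
and $\Schur(n)\mu(p)\cong V(\wt p)$.
\end{prop}

\begin{proof}
Let $p,q\in\PP(n)$, labeled so that $j=j(p)\le j(q)$. If $j=n$, then
$p=q=\up^n$ and $N_p=1$. Otherwise, since $U_j$ and $U_j^*$ commute with
$F$, Lemma~\ref{l:peak} gives
\begin{align*}
\bil{F^a\mu(p)}{F^c\mu(q)}
&=\bil{F^a\mu(\bar p)}{F^cU_j^*\mu(q)}\\
&=\begin{cases}
0&\text{if } j<j(q),\\
v[j][j+1]\,\bil{F^a\mu(\bar p)}{F^c\mu(\bar q)}&\text{if } j=j(q).
\end{cases}
\end{align*}
In the second case $v[j][j+1]\ne0$, and $p=q$ if and only if
$\bar p=\bar q$. By induction on $n$, the pairing vanishes for $p\ne q$,
and $N_p\ne0$. For $p=q$ and $a\ne c$ it vanishes because the weights
differ. This proves orthogonality, and shows that the $\mu(p)$ are
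linearly independent.

Iterating Lemma~\ref{l:peak}, we see that $\mu(p)$ is the image of
$y_+^{\otimes k}$ under a morphism, where $k=\wt p$. So
$E\mu(p)=0=F^{k+1}\mu(p)$, and Lemma~\ref{l:string}(a) gives
$\Schur(n)\mu(p)\cong V(k)$.

Suppose there is a nontrivial relation among the $F^a\mu(p)$, and let $c$
be the largest exponent occurring in it. By \eqref{e:string}, applying
$E^c$ gives a nontrivial relation among the $\mu(p)$, which is
impossible. Hence the $F^a\mu(p)$ are independent, and by \eqref{e:count}
they are a basis. The operator $E$ takes those with $a>0$ to nonzero
multiples of distinct basis vectors, so the $\mu(p)$ span $\ker E$.
\end{proof}

\begin{prop}\label{p:units}
If $p,q\in\PP(n)$ have equal weight, there is an element
$t_{pq}\in A_n$ such that
\[
t_{pq}\,x=\bil{\mu(q)}{x}\,\mu(p)\qquad\text{for all }x\in\ker E .
\]
\end{prop}

\begin{proof}
We use induction on $n$. Suppose first that the weight is less than $n$.
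With $j=j(p)$ and $l=j(q)$, put
\[
t_{pq}=U_j\,t_{\bar p\bar q}\,U_l^* .
\]
This lies in $A_n$ by Lemma~\ref{l:sandwich}. If $Ex=0$, then
$EU_l^*x=0$, so by Lemma~\ref{l:peak}
\[
t_{pq}\,x=\bil{\mu(\bar q)}{U_l^*x}\,U_j\mu(\bar p)
=\bil{\mu(q)}{x}\,\mu(p).
\]
There remains the case $p=q=\up^n$, which is the only case when $n\le1$.
By Proposition~\ref{p:basis}, every $x\in\ker E$ equals
$\sum_{r\in\PP(n)}N_r^{-1}\bil{\mu(r)}{x}\mu(r)$. As $N_p=1$, we may take
$t_{pp}=1-\sum_{r\ne p}N_r^{-1}t_{rr}$.
\end{proof}

Let $C(k)$ be the weight $k$ part of $\ker E$ in $V^{\otimes n}$. We can
now prove \cite[Theorem~3.11]{DG}. As there, a bimodule means a space
with commuting actions of the two algebras.

\begin{thm}[Doty--Giaquinto]\label{t:main}
Let $\Bbbk$ be a field, let $0\ne v\in\Bbbk$ satisfy $[n]!\ne0$, and let
$\TL_n=\TL_n(\pm(v+v^{-1}))$. With $k$ ranging over $X(n)_+$, the
following hold.
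\begin{enumerate}
\item The $\mu(p)$ with $p\in\PP(n,k)$ are a basis of the space $C(k)$ of
  maximal vectors of weight $k$.
\item $V^{\otimes n}=\bigoplus_{p\in\PP(n)}\Schur(n)\mu(p)\cong
  \bigoplus_k\cc_kV(k)$, a direct sum of simple $\Schur(n)$-modules.
\item For $p\in\PP(n,k)$, the vectors $F^a\mu(p)$ with $0\le a\le k$ are
  an orthogonal basis of $\Schur(n)\mu(p)$. The union of these bases is
  an orthogonal basis of $V^{\otimes n}$.
\item The $C(k)$ are pairwise non-isomorphic simple $\TL_n$-modules, and
  $\dim C(k)=\cc_k$.
\item The image of $\TL_n$ in $\End_\Bbbk(V^{\otimes n})$ is
  $\End_{\Schur(n)}(V^{\otimes n})$.
\item $\TL_n$ acts faithfully, so that
  $\TL_n\cong\End_{\Schur(n)}(V^{\otimes n})$. It is split semisimple,
  and each of its simple modules is isomorphic to some $C(k)$.
\item The images of $\Schur(n)$ and $\TL_n$ in
  $\End_\Bbbk(V^{\otimes n})$ are each other's centralizers.
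\item $V^{\otimes n}\cong\bigoplus_kV(k)\otimes C(k)$ as
  $(\Schur(n),\TL_n)$-bimodules.
\end{enumerate}
\end{thm}

\begin{proof}
Parts (a), (b), (c) are Proposition~\ref{p:basis} together with
Lemma~\ref{l:string}.

Every morphism of $V^{\otimes n}$ to itself preserves each $C(k)$, so we
have algebra maps
\[
\TL_n\longrightarrow\End_{\Schur(n)}(V^{\otimes n})\longrightarrow
\textstyle\prod_k\End_\Bbbk C(k).
\]
The second is injective, since the $\mu(p)$ generate $V^{\otimes n}$. The
operator $N_q^{-1}t_{pq}$ sends $\mu(q)$ to $\mu(p)$ and kills every
other $\mu(r)$. These are all the matrix units of the product, so the
composite is surjective. By Lemma~\ref{l:bound} it is bijective, and
therefore both maps are bijective. Thus $\TL_n$ is the product of the
full matrix algebras on the nonzero spaces $C(k)$, and (d), (e), (f)
follow.

Define a linear map $\bigoplus_kV(k)\otimes C(k)\to V^{\otimes n}$ by
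$(F^ay_+^{\otimes k})\otimes x\mapsto F^ax$, for $0\le a\le k$ and
$x\in C(k)$. It is bijective by (a) and (c). It commutes with $\Schur(n)$
by Lemma~\ref{l:string}(a), and with $\TL_n$ because $\TL_n$ commutes
with $F$. This is (h).

An operator on $\bigoplus_kV(k)\otimes C(k)$ that commutes with
$\prod_k\End_\Bbbk C(k)$ preserves each summand and has the form
$g_k\otimes1$ on it. By Lemma~\ref{l:string}(b), it comes from
$\Schur(n)$. Together with (e), this gives (g).
\end{proof}

\begin{rmk}
The proof allows any characteristic, the values $v=\pm1$, and any root of
unity for which $[n]!\ne0$. The element $t_{pp}$ for $p=\up^n$ is the
Jones--Wenzl idempotent \cite{Wenzl}, which is obtained here as a
by-product.
\end{rmk}

\section{The transition coefficients}\label{s:pi}\noindent
Read the letters $\up$ and $\dn$ of a walk $p$ as opening and closing
brackets. A \emph{link} of $p$ is a pair $(a,b)$, with $a<b$, of
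positions of matching brackets. A \emph{switching} of $p$ is a word
obtained by exchanging the two letters in each of some set of links. The
second basis of maximal vectors in \cite[\S4]{DG} consists of the vectors
\[
\eta(p)=\textstyle\sum_w(-v)^{\sigma(w)}\,y_w ,
\]
where $w$ runs over the switchings of $p$ and $\sigma(w)$ is the number
of links switched. We expand these in the orthogonal basis.

Put $\mu(w)=\Phi_w(1)$ for every word $w$ of length at most $n$. If $q$
is a walk of weight $0$, then $F\mu(q)=0$ and so $\Phi_-\mu(q)=0$. Hence
$\mu(w)=0$ whenever $w$ is not a walk. The case of the next lemma in
which $q''$ is empty occurs in the proof of \cite[Proposition~7.1]{DG}.

\begin{lem}\label{l:insert}
Let $q'q''\in\PP(n-2)$, where $q'$ has length $i-1$ and weight $h$. Then
\[
[h+1]\,u_i\,\mu(q'q'')=\mu(q'\up\dn q'')-\mu(q'\dn\up q'').
\]
\end{lem}

\begin{proof}
With $x=\mu(q')$, the definitions give
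\begin{align*}
\mu(q'\up\dn)&=[h+1]\,x\otimes y_{+-}-v^{h+1}x\otimes y_{-+}
  -v^hFx\otimes y_{++},\\
\mu(q'\dn\up)&=[h]\,x\otimes y_{-+}-v^hFx\otimes y_{++}.
\end{align*}
Since $[h]+v^{h+1}=v[h+1]$, the difference is $[h+1]\,x\otimes z$. Now
apply $\Phi_{q''}$ and use \eqref{e:natural}.
\end{proof}

For a walk $q$, let $h_a(q)$ be the weight of its first $a-1$ letters,
and regard its $a$th letter $q_a$ as $\pm1$.

\begin{thm}[{\cite[Corollary~5.6]{DG}}]\label{t:pi}
For $p\in\PP(n)$,
\[
\eta(p)=\sum_q\Bigg(\prod_{(a,b)}\frac{q_a}{[h_a(q)+1]}\Bigg)\mu(q),
\]
where $q$ runs over the switchings of $p$ that are walks, and $(a,b)$
runs over the links of $p$.
\end{thm}

\begin{proof}
If $p=\up^n$, both sides are $y_+^{\otimes n}$. Otherwise let $j=j(p)$.
Then $(j,j+1)$ is a link of $p$, the other links correspond to those of
$\bar p$, and $\eta(p)=u_j\eta(\bar p)$. Expand $\eta(\bar p)$ by
induction and apply Lemma~\ref{l:insert} to each term. This inserts
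$\up\dn$ or $\dn\up$ in positions $j$, $j+1$, and contributes the factor
$q_j/[h_j(q)+1]$, where $q$ is the resulting word. The inserted pair has
weight $0$, so the factors of the other links are unchanged. Deleting
such a pair from a walk leaves a walk, so every switching of $p$ that is
a walk arises exactly once. The other words that arise contribute zero.
\end{proof}

\begin{rmk}
In \cite{DG} the factor of a link is written in terms of the weight $s$
of the part of $q$ preceding the minus sign of that link. The letters
strictly inside a link have total weight $0$. So $s=h_a(q)+1$ for an
unswitched link and $s=h_a(q)$ for a switched one. Our factors are
therefore $1/[s]$ and $-1/[s+1]$ respectively, in agreement with
\cite[Corollary~5.6]{DG}.
\end{rmk}

\end{document}
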